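\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\DDiff}{\mathbb{D}iff}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathscr F}
\newcommand{\CC}{\mathscr C}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Paragraph}[Theorem]{}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title[Canonical Rees algebras over excellent schemes]{On Rees algebras and their canonical representatives over excellent regular schemes}
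\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every weak equivalence class of Rees algebras on an excellent regular scheme has a largest element. Inclusions between these elements are dual to inclusions between trees of singular loci. Thus Hironaka's finite presentation theorem and the canonicity principle of Bravo, Garc\'ia-Escamilla and Villamayor hold with no base field, and in particular in mixed characteristic. We also show that in mixed characteristic the canonical representative cannot be obtained from operators that lower weights, and that excellence cannot be omitted.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and statement of main results}

\section*{Introduction}

This paper has two aims. The first is to construct canonical representatives for Rees algebras on all excellent regular schemes. The second is to determine how much of their description by differential operators survives in that generality.

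\medskip
\noindent{\bf The canonicity principle.}
A Rees algebra $\G$ on a regular scheme $V$ is a system of equations with weights. In resolution of singularities one uses $\G$ through its singular locus and through the singular loci of its transforms by permissible blow ups and smooth morphisms. These closed sets form a tree $\FF_V(\G)$, and algebras with the same tree are called weakly equivalent.

Suppose that $V$ is smooth over a perfect field. Bravo, Garc\'ia-Escamilla and Villamayor proved in \cite[Theorems 3.10 and 3.11]{BGV} that
$$\FF_V(\K)\subset \FF_V(\G)\iff \overline{\DDiff(\G)}\subset\overline{\DDiff(\K)},$$
where $\DDiff$ is saturation by differential operators and the bar is integral closure. Hence $\overline{\DDiff(\G)}$ is the largest algebra in the class of $\G$. This is a form of Hironaka's finite presentation theorem \cite{Hir03,Hir05}. It allows locally defined algebras and invariants to be patched.

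\medskip
\noindent{\bf The problem over an arbitrary base.}
Weak equivalence makes sense on any excellent regular scheme. It is used there in the language of idealistic exponents: see \cite{Hir05}, \cite{Sch} for schemes over $\mathbb Z$, and the recent work \cite{CPS}. On the other hand, the proofs of the canonicity principle that we know require differential operators which detect the order of an ideal.

Abad constructed such operators on regular varieties over imperfect fields \cite{Ab}. We understand that his thesis \cite{AbT} treats canonical representatives on equicharacteristic schemes with enough operators, and we claim no novelty in that range. But an excellent ring need not have enough operators, and in mixed characteristic none of them differentiates $p$. The $p$-derivations can be used to detect orders \cite{DGJ}, but to our knowledge the existence of canonical representatives was open even for $V=\mathbb A^d_{\mathbb Z}$. We prove the following.

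\begin{quote}
{\bf Theorems \ref{canon} and \ref{dual}.} {\em Let $V$ be an excellent regular scheme. The weak equivalence class of any (finitely generated) Rees algebra $\G$ on $V$ has a largest element $\wp(\G)$. Its formation commutes with regular morphisms, and $\FF_V(\K)\subset\FF_V(\G)$ if and only if $\wp(\G)\subset\wp(\K)$.}
\end{quote}

There is no restriction on the dimension, the characteristic or the residue fields, and resolution of singularities is not assumed.

\medskip
\noindent{\bf The role of arcs.}
In place of differential operators we use a number $\rho_\G(\varphi)$ attached to each arc $\varphi$ in $V$. Its integral part counts the blow ups along the graph of $\varphi$ that are permissible for $\G$. This idea is not ours. It comes from Hironaka's trick and from the Nash multiplicity sequences of Lejeune-Jalabert and Hickel, and over perfect fields the corresponding order of contact is studied in \cite{BEP}. What we prove is that, on any excellent regular scheme, $\rho_\G(\varphi)$ is the order along $\varphi$ of a finitely generated algebra. The two deep results that we use are Gabber's weak local uniformization theorem \cite{ILO} and Witaszek's criterion for semiampleness \cite{Wi}.

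\medskip
The paper is organized as follows. Section \ref{S1} fixes notation, and Section \ref{S2} contains the main statements. The function $\rho_\G$ is defined in Section \ref{S3}, and Section \ref{S4} shows that it determines the tree of $\G$. In Section \ref{S5} it is represented by an invertible ideal on an alteration. Sections \ref{S6} and \ref{S7} show that this ideal is semiample, and the proofs are completed in Section \ref{S8}. Part \ref{P2} contains:
\begin{enumerate}
\item[(i)] a differential formula for $\wp(\G)$ in equal characteristic, which recovers the theorem of \cite{BGV}, and a local-global statement (Section \ref{S9});
\item[(ii)] for each prime $p\ge5$, an equation of weight $2$ over $\mathbb Z$ whose canonical algebra needs generators of weight at least $p$, even up to integral closure (Section \ref{S10});
\item[(iii)] a counterexample on a regular scheme that is not excellent (Section \ref{S10}).
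\end{enumerate}

\section{Rees algebras and arcs}\label{S1}

All schemes are Noetherian and, except in Example \ref{nonexc}, excellent. The letter $V$ denotes a regular scheme, and $\nu_\xi$ is the order function of $\OO_{V,\xi}$.

\begin{Paragraph}{\bf Rees algebras.}
A {\em Rees algebra} on $V$ is a quasi-coherent graded subalgebra $\G=\bigoplus_{n\ge0} \G_nW^n\subset\OO_V[W]$ of finite type, with $\G_0=\OO_V$. We always assume that its part of positive degree is nonzero on each connected component. Its {\em singular locus} is
$$\Sing\G=\{\xi\in V:\ \nu_\xi(\G_n)\ge n\ \text{ for all } n\}.$$
By excellence, the integral closure $\overline\G$ of $\G$ in $\OO_V[W]$ is a Rees algebra. For suitable $N$ it is also the integral closure of $\OO_V[\G_NW^N]$ (see \cite[\S1]{BGV}).

If $v$ is a valuation with center on $V$, possibly taking the value $\infty$ on nonzero functions, we put $v(\G)=\min_{n\ge 1} v(\G_n)/n$. This number can be computed on homogeneous generators, and $v(\G)=v(\overline\G)$.
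\end{Paragraph}

\begin{Paragraph}\label{arcs}{\bf Arcs.}
An {\em arc} in a scheme $X$ is a morphism $\varphi:\Spec A\to X$, where $A$ is a discrete valuation ring essentially of finite type over $X$. Its {\em center} is the image of the closed point. We write $v_\varphi$ for the normalized valuation of $A$ and for its pull-back to functions on $X$. An {\em extension} of $\varphi$ is the arc given by a local inclusion $A\subset A'$ of such rings. We use three standard consequences of excellence.
\begin{enumerate}
\item[(a)] If $Z\to X$ is proper and surjective, every arc in $X$ has an extension that lifts to $Z$.
\item[(b)] Let $O$ be a local domain of positive dimension and $0\ne g\in O$. There is an arc centered at the closed point, with $v_\varphi(g)<\infty$, whose residue field is finite over that of $O$. (Normalize a curve through the closed point that is not contained in $g=0$.)
\item[(c)] If $X$ is normal and $\HH$ is a Rees algebra on $X$, then $gW^n\in\overline\HH$ if and only if $v_\varphi(g)\ge n\,v_\varphi(\HH)$ for all arcs $\varphi$. If $X$ is local, the arcs centered at the closed point suffice.
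\end{enumerate}
For (c), one reduces to $\HH=\OO_X[IW^N]$, where the condition is $g^N\in\overline{I^n}$. The integral closure of an ideal is tested by its Rees valuations, which are arcs. In the local case one also uses $\overline J=\bigcap_k\overline{J+\m^k}$. See \cite[\S6.8 and \S10.2]{HS}.
\end{Paragraph}

\section{Weak equivalence and Main Theorems}\label{S2}

\begin{Definition}[{cf. \cite[\S3]{BGV}}]
A {\em $\G$-local sequence} is a sequence
$$(V,\G)=(V^0,\G^0)\leftarrow (V^1,\G^1)\leftarrow\cdots\leftarrow(V^m,\G^m)$$
in which each step is of one of two kinds:
\begin{enumerate}
\item[(i)] a smooth morphism, and $\G^{i+1}$ is the pull-back of $\G^i$;
\item[(ii)] the blow up at a regular closed subscheme contained in $\Sing\G^i$, with exceptional divisor $H$, and $\G^{i+1}_n=I(H)^{-n}\G^i_n\OO_{V^{i+1}}$.
\end{enumerate}
We write $\FF_V(\K)\subset\FF_V(\G)$ if every $\K$-local sequence is $\G$-local and satisfies $\Sing\K^i\subset\Sing\G^i$ for all $i\geq 0$. If both inclusions hold, $\G$ and $\K$ are {\em weakly equivalent}. The class of $\G$ is denoted by $\CC_V(\G)$.
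\end{Definition}

\begin{Theorem}[Canonicity]\label{canon}
Let $V$ be an excellent regular scheme and let $\G$ be a Rees algebra on $V$. Then $\CC_V(\G)$ has a largest element $\wp(\G)$. It is integrally closed, and:
\begin{enumerate}
\item[(i)] $\Sing\G$ is the zero set of $\wp(\G)_n$, for every $n\ge1$;
\item[(ii)] $\wp(\G\OO_{V'})=\wp(\G)\OO_{V'}$ for every regular morphism $V'\to V$ of excellent schemes.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Duality]\label{dual}
For Rees algebras $\G$ and $\K$ on an excellent regular scheme $V$,
$$\FF_V(\K)\subset\FF_V(\G)\iff\wp(\G)\subset\wp(\K)\iff\G\subset\wp(\K).$$
\end{Theorem}

By the last condition, $\wp(\K)_n$ is the largest ideal $J$ with $\FF_V(\K)\subset\FF_V(\OO_V[JW^n])$. So $\wp(\K)$ is Hironaka's characteristic algebra, and the theorems assert that it is finitely generated. An explicit valuative description is given in \eqref{formula}.

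\medskip
\noindent{\bf On the strategy of the proof.}
The task is to find a Rees algebra $\HH$ with $v_\varphi(\HH)=\rho_\G(\varphi)$ for all arcs. Over a perfect field one can take the algebra of Taylor coefficients of the generators. In general there is no subring of constants in which to take coefficients. We use expansions whose coefficients are high powers instead, since these are constant to the accuracy that we need. Such expansions exist locally on an alteration $Z\to V$, and they define an invertible ideal $L\subset\OO_Z$. If $L$ is semiample over $V$, the characteristic polynomials of the sections of a power of $L$ give $\HH$.

\section{The order of contact of an arc}\label{S3}

\begin{Paragraph}\label{pres}{\bf Presentations.}
Let $\varphi:\Spec A\to V$ be an arc with center $\xi$, and let $\kappa$ be the residue field of $A$. A {\em presentation} of $\varphi$ is a local ring $(S,\n)$ of a smooth $V$-scheme, together with a surjection $S\to A$ over $V$. For instance, $S$ may be taken to be a localization of a polynomial ring over $\OO_{V,\xi}$.

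Let $P$ be the kernel. As $S$ and $A$ are regular, $S$ has a regular system of parameters $t,y_1,\dots,y_c$ with $P=\langle y_1,\dots,y_c\rangle$. For a rational number $r\ge1$ set
$$F^\lambda=\sum_{i+rj\ge\lambda}\n^iP^j=\langle t^iy^\alpha:\ i+r|\alpha|\ge\lambda\rangle .$$
The graded ring of this filtration is
$$\kappa[T,Y_1,\dots,Y_c]=\Sym_\kappa(P/\n P)[T],$$
where $T$ and $Y_i$ are the classes of $t$ and $y_i$. Indeed, these classes generate it. To see that they are algebraically independent, write $r=a/b$ and map to the graded ring of the regular local ring $S[t^{1/b},y_1^{1/a},\dots,y_c^{1/a}]$.

Hence the filtration defines a valuation $v_{\varphi,r}$ on $S$. The following properties are immediate:
\begin{gather}
\min\{v_\varphi,r\}\le v_{\varphi,r}\le v_\varphi,\label{sandwich}\\
v_{\varphi,r}\le v_{\varphi,r'}\le (r'/r)\,v_{\varphi,r}\quad\text{for } r\le r'.\label{mono}
\end{gather}
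If $v_\varphi(g)=i<r$, the initial form of $g$ is $\gamma T^i$, where $\gamma\in\kappa^*$ is the residue of the image of $g/t^i$ in $A$. Finally, if $w$ is a valuation that is nonnegative on $S$, then
\begin{equation}\label{minimal}
w(t)\ge1\ \text{ and }\ w(P)\ge r\quad\Longrightarrow\quad w\ge v_{\varphi,r}\ \text{ on } S.
\end{equation}
\end{Paragraph}

\begin{Lemma}\label{indep}
Let $\varphi'$ be an extension of $\varphi$, given by $A\subset A'$ with ramification index $e$. For any presentations $S$ of $\varphi$ and $S'$ of $\varphi'$, one has $v_{\varphi',er}=e\,v_{\varphi,r}$ on $\OO_{V,\xi}$. In particular, the restriction of $v_{\varphi,r}$ to $\OO_{V,\xi}$ does not depend on the presentation.
\end{Lemma}

\begin{proof}
A localization of $S\otimes_{\OO_{V,\xi}}S'$ is a presentation of $\varphi'$ that is essentially smooth over both $S$ and $S'$. So we may assume that there is an essentially smooth local map $S\to S'$ compatible with $A\subset A'$, and prove the equality on $S$.

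The ring $S'/PS'$ is regular and has the regular quotient $A'$. Therefore $y$ extends to parameters $t',y,y'$ of $S'$ with $P'=\langle y,y'\rangle$. Since $t\equiv ut'^e \bmod P'$ for a unit $u$, the ideal $F^\lambda$ maps into $F'^{e\lambda}$. The map of graded rings sends $Y_i$ to $Y_i$, and $T$ to $\bar uT'^e$ plus a linear form in $Y,Y'$. It is injective, which proves the equality.
\end{proof}

\begin{Definition}
The {\em order of contact} of $\varphi$ with $\G$ is
$$\rho_\G(\varphi)=\sup\{r\in\mathbb Q_{\ge1}:\ v_{\varphi,r}(\G)\ge r\}\in[0,\infty],$$
where the supremum of the empty set is $0$.
\end{Definition}

\begin{Paragraph}\label{props}{\bf First properties.}
\begin{enumerate}
\item[(a)] For $r\in\mathbb Q_{\ge1}$, one has $r\le\rho_\G(\varphi)$ if and only if $v_{\varphi,r}(\G)\ge r$. This follows from \eqref{mono}.
\item[(b)] $\rho_\G(\varphi)\ge1$ if $\xi\in\Sing\G$, and $\rho_\G(\varphi)=0$ otherwise, because $v_{\varphi,1}=\nu_\xi$ on $\OO_{V,\xi}$.
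\item[(c)] $\rho_\G(\varphi)\le v_\varphi(\G)$ by \eqref{sandwich}. Also, $\rho_\G$ depends only on $\overline\G$.
\item[(d)] An extension of ramification index $e$ multiplies $\rho_\G(\varphi)$ by $e$, by (b) and Lemma \ref{indep}.
\item[(e)] If $V'\to V$ is smooth and $\varphi$ is an arc in $V'$, then $\rho_{\G\OO_{V'}}(\varphi)=\rho_\G(\varphi)$, because a presentation over $V'$ is a presentation over $V$.
\end{enumerate}
In (e), and from now on, an arc in a $V$-scheme of finite type and its image in $V$ are denoted by the same letter.
\end{Paragraph}

\section{Testing weak equivalence on arcs}\label{S4}

The first lemma takes the place of Giraud's Lemma (cf. \cite[\S4]{BGV}).

\begin{Lemma}\label{giraud}
Let $(V,\G)\leftarrow(V^1,\G^1)$ be the blow up at a regular center $Y\subset\Sing\G$, with exceptional divisor $H$. Let $\varphi$ be an arc in $V^1$ with $a=v_\varphi(I(H))<\infty$. If $r\in\mathbb Q_{\ge1}$ and $\rho_{\G^1}(\varphi)\ge r$, then $\rho_\G(\varphi)\ge r+a$.
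\end{Lemma}

\begin{proof}
Choose local generators $x_0,\dots,x_k$ of $I(Y)$ such that $x_0$ generates $I(H)$ at the center of $\varphi$. Let $S\to A$ be a presentation over $V$, and put $w=v_{\varphi,r+a}$. By \eqref{sandwich}, $w(x_0)=a$. Choose $u_i\in S$ with the same image in $A$ as $x_i/x_0$. Then $x_i-u_ix_0\in P$, so $w(x_i/x_0-u_i)\ge r$.

The kernel of $S[x_1/x_0,\dots,x_k/x_0]\to A$ is generated by $P$ and the elements $x_i/x_0-u_i$. Let $S^1$ be the localization of this ring at the preimage of the maximal ideal of $A$. Since blowing up commutes with flat base change, $S^1$ is a presentation of $\varphi$ over $V^1$. The valuation $w$ is centered at its maximal ideal, satisfies $w(t)=1$, and is at least $r$ on the kernel of $S^1\to A$. By \eqref{minimal}, $w(\G^1)\ge r$. Hence $w(\G)=w(\G^1)+a\ge r+a$.
\end{proof}

\begin{Proposition}\label{numerical}
One has $\FF_V(\K)\subset\FF_V(\G)$ if and only if $\rho_\K(\varphi)\le\rho_\G(\varphi)$ for all arcs $\varphi$ in $V$.
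\end{Proposition}

\begin{proof}
Assume that $\rho_\K\le\rho_\G$. By induction on the length, it suffices to take a sequence of length $m$ that is both $\K$-local and $\G$-local, and to show that $\Sing\K^m\subset\Sing\G^m$.

Let $\xi\in\Sing\K^m$. It is not a generic point, so the valuation $\nu_\xi$ defines an arc $\varphi$ in $V^m$, and $\rho_{\K^m}(\varphi)\ge1$. Let $a$ be the sum of the values of $v_\varphi$ on the ideals of the exceptional divisors of all the blow ups in the sequence. Lemma \ref{giraud} and \ref{props}(e) give $\rho_\K(\varphi)\ge1+a$. Therefore
$$\nu_\xi(\G^m)+a=v_\varphi(\G)\ge\rho_\G(\varphi)\ge\rho_\K(\varphi)\ge1+a,$$
and $\xi\in\Sing\G^m$.

For the converse we use Hironaka's trick. Assume that $\FF_V(\K)\subset\FF_V(\G)$, and let $1\le r\le\rho_\K(\varphi)$ be rational. We must show that $r\le\rho_\G(\varphi)$. After adjoining a root of a uniformizer to $A$, we may assume that $r$ is an integer.

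Take a presentation $S_0=S$ which is a local ring of an affine space over $V$. For $i\ge0$, let $S_{i+1}$ be the local ring of the blow up of $\Spec S_i$ at its closed point that has parameters $t,\,y/t^{i+1}$. The order function of $S_i$ restricts to $v_{\varphi,i+1}$ on $S$: the initial forms of $t$ and $y$ have degrees $1$ and $i+1$, and are algebraically independent.

After $i$ such blow ups, the transform of $\K$ is obtained by dividing $\K_n$ by $t^{in}$. So the closed point $\xi_i$ of $\Spec S_i$ is singular for this transform exactly when $v_{\varphi,i+1}(\K)\ge i+1$. This holds for $i\le r-1$.

These blow ups are localizations of a $\K$-local sequence. Indeed, at each step we may restrict to a neighborhood of $\xi_i$ in which its closure is regular and contained in the singular locus, and blow up that closure. By hypothesis the sequence is $\G$-local and $\xi_{r-1}$ is singular for the transform of $\G$. This means that $v_{\varphi,r}(\G)\ge r$.
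\end{proof}

\begin{Remark}
The second half of the proof uses no smooth morphisms other than open immersions and projections from affine spaces. Allowing only these, as Hironaka does, therefore gives the same equivalence relation.
\end{Remark}

\begin{Lemma}\label{idem}
Let $\HH$ be a Rees algebra with $v_\varphi(\HH)=\rho_\G(\varphi)$ for all arcs $\varphi$. Then $\rho_\HH=\rho_\G$.
\end{Lemma}

\begin{proof}
By \ref{props}(c), $\rho_\HH\le\rho_\G$. Let $1\le r\le\rho_\G(\varphi)$. As before, we may assume that $r$ is an integer. Then $v_{\varphi,r}$ is the order function of $S_{r-1}$, so it defines an arc $\psi$ in $\Spec S$ with $v_\psi=v_{\varphi,r}$.

Compute $v_{\psi,r}$ with a presentation of $\psi$ over $S$. By \eqref{sandwich}, $v_{\psi,r}(t)\ge1$ and $v_{\psi,r}(P)\ge r$. So $v_{\psi,r}\ge v_{\varphi,r}$ on $S$ by \eqref{minimal}, and hence $\rho_\G(\psi)\ge r$. Thus
$$v_{\varphi,r}(\HH)=v_\psi(\HH)=\rho_\G(\psi)\ge r,$$
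that is, $\rho_\HH(\varphi)\ge r$.
\end{proof}

\section{Root expansions and alterations}\label{S5}

In this section and in Section \ref{S7}, $V=\Spec R$ is affine and connected. Since $\rho_\G$ depends only on $\overline\G$, we assume that $\G$ is generated by the elements $fW^n$, where $n$ is fixed and $f$ runs over a finite set $\Phi\subset R\setminus\{0\}$.

\begin{Definition}
Let $0\le j\le n$. A {\em root expansion of level $j$} consists of:
\begin{itemize}
\item a smooth $R$-algebra $B$;
\item elements $y_1,\dots,y_c\in B$ that form part of a regular system of parameters at every point of $\Spec C$, where $C=B/\langle y\rangle$;
\item elements $h_{f,\alpha}\in B$, for $f\in\Phi$ and $|\alpha|<j$, such that
\begin{equation}\label{expansion}
f\equiv\sum_{|\alpha|<j}h_{f,\alpha}^{2(n-|\alpha|)}\,y^\alpha\mod\langle y\rangle^j .
\end{equation}
\end{itemize}
If $j=n$ we simply say {\em root expansion}, and we let $\mathfrak c\subset C$ be the ideal generated by all the $h_{f,\alpha}^2$.
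\end{Definition}

The factor $2$ in the exponents will be needed only in Section \ref{S7}.

\begin{Lemma}\label{compute}
For a root expansion and any arc $\varphi$ in $\Spec C$, one has $\rho_\G(\varphi)=v_\varphi(\mathfrak c)$.
\end{Lemma}

\begin{proof}
Take a presentation $S$ of $\varphi$ over $B$. It is also a presentation over $R$. As $S/\langle y\rangle$ is regular, $y$ extends to parameters $t,y,y'$ with $P=\langle y,y'\rangle$.

Fix $r\ge1$ and consider \eqref{expansion}. The remainder has $v_{\varphi,r}$-value at least $nr$. By \eqref{sandwich}, so does every term with $v_\varphi(h_{f,\alpha}^2)\ge r$. A term with $v_\varphi(h^2_{f,\alpha})<r$ has value less than $nr$, and its initial form is a nonzero multiple of $T^iY^\alpha$ for some $i$. Such terms cannot cancel, because their indices $\alpha$ are distinct.

Thus $v_{\varphi,r}(\G)\ge r$ if and only if $v_\varphi(\mathfrak c)\ge r$. Since $v_\varphi(\mathfrak c)$ is either $0$ or at least $1$, the lemma follows.
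\end{proof}

An {\em alteration} is a proper, surjective, generically finite morphism of integral schemes. By a {\em covering} of an integral scheme $X$ we mean a finite family of dominant, generically finite morphisms of finite type $X_i\to X$, with $X_i$ integral, that is a covering for the alteration topology. Alterations and finite open covers are coverings, and coverings can be composed.

\begin{Theorem}[{Gabber, \cite[Exp. VII, Thm. 1.1 and Exp. II, \S3.2]{ILO}}]\label{gabber}
Every integral excellent scheme $X$ has a covering by regular schemes. Moreover, given any covering $\{X_i\to X\}$, there are an alteration $Z\to X$ and a finite open cover of $Z$ each of whose members maps over $X$ to some $X_i$.
\end{Theorem}

\begin{Proposition}\label{model}
There are an alteration $Z\to V$, an invertible ideal $L\subset\OO_Z$, a finite affine open cover $\{U_\mu\}$ of $Z$, root expansions $(B_\mu,C_\mu,\mathfrak c_\mu)$ and $V$-morphisms $U_\mu\to\Spec C_\mu$, such that:
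\begin{enumerate}
\item[(i)] $Z$ is normal, and its function field is a normal extension of that of $V$;
\item[(ii)] $L|_{U_\mu}=\mathfrak c_\mu\OO_{U_\mu}$ for all $\mu$;
\item[(iii)] if $V'\to V$ is a regular morphism of excellent schemes and $\varphi$ is an arc in $Z\times_VV'$, then $\rho_{\G\OO_{V'}}(\varphi)=v_\varphi(L)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We show by induction on $j$ that there are root expansions of level $j$ whose schemes $\Spec C$ form a covering of $V$. For $j=0$ take $B=C=R$.

Given an expansion of level $j<n$, write the remainder in \eqref{expansion} as $\sum_{|\alpha|=j}b_{f,\alpha}y^\alpha$. Choose a domain, finite over $C$ and containing it, in which every $b_{f,\alpha}$ is a $2(n-j)$-th power. By Theorem \ref{gabber} its spectrum has a covering by regular affine schemes $\Spec C'$.

Write $C'$ as a quotient of a polynomial ring over $B$. Both $C'$ and the polynomial ring over $C$ are regular. So, after passing to a finite open cover, $C'=B'/\langle y,y'\rangle$, where $B'$ is smooth over $B$ and $y,y'$ are part of a regular system of parameters along $\Spec C'$.

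For $|\alpha|=j$, lift a $2(n-j)$-th root of $b_{f,\alpha}$ to an element $h_{f,\alpha}\in B'$. Keep the previous $h_{f,\alpha}$ for $|\alpha|<j$, and give the coefficient $0$ to all monomials that involve $y'$. Since
$$b_{f,\alpha}-h_{f,\alpha}^{2(n-j)}\in\langle y,y'\rangle ,$$
this is an expansion of level $j+1$. The induction is complete.

Now Theorem \ref{gabber} gives $Z$ and morphisms $U_\mu\to\Spec C_\mu$. The ideals $\mathfrak c_\mu\OO_{U_\mu}$ are nonzero, as they contain $\Phi$. Extend each of them to a coherent ideal on $Z$, blow up these ideals, and normalize in a finite normal extension of the function field of $V$. After refining the cover, we may assume that (i) holds and that each $\mathfrak c_\mu\OO_{U_\mu}$ is invertible.

By Lemma \ref{compute}, two of these ideals have the same order along every prime divisor of the intersection of their domains. Since $Z$ is normal, they patch to an ideal $L$. Finally, root expansions remain root expansions after a regular base change, so (iii) follows from Lemma \ref{compute}.
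\end{proof}

\section{Differential operators on power series rings}\label{S6}

Let $K$ be any field, $R=K[[x_1,\dots,x_d]]$, and $\G=R[f_1W^{n_1},\dots,f_sW^{n_s}]$. Let $\DDiff(\G)$ be the $R$-algebra generated by the elements $D(f_i)W^{n_i-j}$, where $0\le j<n_i$ and $D:R\to R$ is a differential operator over $\mathbb Z$ of order at most $j$. It is a Rees algebra, because $R$ is Noetherian.

\begin{Proposition}\label{diff}
For every arc $\varphi$ centered at the closed point, $\rho_\G(\varphi)=v_\varphi(\DDiff(\G))$. If $K$ is perfect, the same holds when only $K$-linear operators are used.
\end{Proposition}

\begin{proof}
Let $\m$ be the maximal ideal of $R$. If some $f_i$ has order less than $n_i$, both sides are $0$. Otherwise $D(f_i)\in\m^{n_i-j}$, and both sides are at least $1$. So we fix $r\in\mathbb Q_{\ge1}$ and compare each side with $r$. Let $S$ be a presentation that is a localization of a polynomial ring over $R$.

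An operator $D$ of order at most $j$ extends to $S$, and $D(F^\lambda)\subset F^{\lambda-jr}$. This follows by induction from the identity $D(zg)=zD(g)+[D,z](g)$, where $z$ is one of $t,y_1,\dots,y_c$ and so has value at most $r$. Hence $r\le\rho_\G(\varphi)$ implies
$$v_\varphi(Df_i)\ge v_{\varphi,r}(Df_i)\ge(n_i-j)r .$$

Conversely, suppose that $r\le v_\varphi(\DDiff(\G))$, and write $f=f_i$, $n=n_i$. Choose a coefficient field, so that $\widehat S=\kappa[[t,y]]$. The valuation $v_{\varphi,r}$ extends to $\widehat S$. Let $\iota:R\to\widehat S$ be the structure map, and let $\iota_0$ be $\iota$ followed by the substitution $y=0$. Then $\iota\equiv\iota_0 \bmod P\widehat S$, and $v_{\varphi,r}\circ\iota_0=v_\varphi$.

Let $\mathcal B$ be a $p$-basis of $K$, or a transcendence basis over $\mathbb Q$ in characteristic zero. Put $\mathcal B'=\mathcal B\cup\{x_1,\dots,x_d\}$. The ring $K[x]$ is formally \'etale over the polynomial ring in $\mathcal B'$ over the prime field \cite[\S26]{Mat}. So the substitution $b\mapsto b+U_b$, for $b\in\mathcal B'$, defines a Taylor homomorphism
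$$K[x]\to K[x][U]/\langle U\rangle^n,\qquad g\mapsto\sum_{|\gamma|<n}\Delta^\gamma(g)U^\gamma .$$
Each $\Delta^\gamma$ is a differential operator of order at most $|\gamma|$, and it extends to $R$ by continuity. Put $\eta_b=\iota(b)-\iota_0(b)\in P\widehat S$. By uniqueness of liftings along formally \'etale maps,
$$\iota(g)\equiv\sum_{|\gamma|<n}\iota_0(\Delta^\gamma g)\,\eta^\gamma \mod P^n\widehat S\qquad\text{for } g\in K[x].$$
Take $g\equiv f\bmod\m^N$ with $N\ge nr+n$. Then $\Delta^\gamma g\equiv\Delta^\gamma f\bmod\m^{N-n}$, so $v_\varphi(\Delta^\gamma g)\ge(n-|\gamma|)r$ for all $\gamma$. Thus $v_{\varphi,r}(g)\ge nr$, and so $v_{\varphi,r}(f)\ge nr$. This proves that $r\le\rho_\G(\varphi)$.

If $K$ is perfect, the coefficient field can be chosen to contain $K$ \cite[Thm. 28.3]{Mat}. Then $\eta_b=0$ for $b\in\mathcal B$, and only the $K$-linear operators $\Delta^\gamma$ in the variables $x$ occur.
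\end{proof}

\section{On the semiampleness of $L$}\label{S7}

We keep the notation of Proposition \ref{model}. A line bundle is {\em semiample} over a base if some positive power of it is relatively generated by global sections. The following criterion extends a theorem of Cascini and Tanaka in characteristic $p$.

\begin{Theorem}[{Witaszek, \cite[Thm. 1.2]{Wi}}]\label{wit}
Let $X\to X_0$ be a proper morphism to an excellent scheme, and let $M$ be a line bundle on $X$. Suppose that $M$ is relatively semiample on $X\times_{\Spec\mathbb Z}\Spec\mathbb Q$, and semiample on the fiber over each point of $X_0$ of positive residue characteristic. Then $M$ is semiample over $X_0$.
\end{Theorem}

To produce sections on a fiber, we evaluate the initial forms of the $f\in\Phi$ on tangent vectors. These tangent vectors are square-zero extensions in which $p$ need not vanish. A related notion of cotangent space appears in \cite{Sa}.

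\begin{Proposition}\label{fiber}
Let $\xi\in V$ have residue field $k$ of characteristic $p>0$. Then $L$ is semiample on the fiber $Z_\xi$.
\end{Proposition}

\begin{proof}
If $\xi\notin\Sing\G$, then $v_\varphi(L)=0$ for all arcs centered on $Z_\xi$, so $L$ is trivial near $Z_\xi$. Assume that $\xi\in\Sing\G$. Let $\bar k$ be an algebraic closure of $k$, and put $X=Z\times_V\Spec\bar k$. It suffices to show that $L$ is semiample on $X$.

A {\em tangent vector} will be a surjection of $R$-algebras $E\to\bar k$, whose kernel has square zero and dimension one over $\bar k$, together with a generator $\epsilon$ of that kernel. Fix a tangent vector $E$, an element $f\in\Phi$, and an integer $0\le j<n$.

Let $z\in X(\bar k)$ lie in $U_\mu$. Since $B_\mu$ is smooth over $R$, the map $B_\mu\to\bar k$ defined by $z$ lifts to an $R$-algebra map $\theta:B_\mu\to E$. Write $\theta(y_i)=\lambda_i\epsilon$ with $\lambda_i\in\bar k$. As $h_{f,\alpha}^2$ is a section of $L$ on $U_\mu$, we can define
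\begin{equation}\label{sigma}
\sigma(z)=\sum_{|\alpha|=j}\lambda^\alpha\,h_{f,\alpha}^{2(n-j)}\ \in\ L^{n-j}\otimes_z\bar k .
\end{equation}

\smallskip
\noindent{\bf Step 1.} {\em The element $\sigma(z)$ depends neither on $\mu$ nor on $\theta$.}

Consider two choices $(\mu,\theta)$ and $(\mu',\theta')$. By \ref{arcs}(b) there is an arc $\varphi:\Spec A\to Z$, centered at the image of $z$, with $r=v_\varphi(L)<\infty$, and whose residue field $\kappa$ embeds in $\bar k$ compatibly with $z$. Here $r=\rho_\G(\varphi)$ is a positive even integer.

Choose a presentation $S$ of $\varphi$ that is a localization of a polynomial ring over $B_\mu\otimes_RB_{\mu'}$. Extend $\theta\otimes\theta'$ to a map $S\to E$ lifting $S\to\kappa\subset\bar k$. This map sends $P$ into $\bar k\epsilon$ and kills $\n P$. So it defines a $\kappa$-linear map $\lambda:P/\n P\to\bar k$.

The class of $f$ in the piece of degree $nr$ of the graded ring of $v_{\varphi,r}$ has a unique expression
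$$\sum_{i=0}^nT^{r(n-i)}G_i,\qquad G_i\in\Sym^i_\kappa(P/\n P).$$
We compute it from the expansion with index $\mu$. Each $h_{f,\alpha}$ satisfies $v_\varphi(h_{f,\alpha})\ge r/2$, and $r/2<r$. So its class in degree $r/2$ is $\gamma_\alpha T^{r/2}$, where $\gamma_\alpha\in\kappa$ is the residue of the image of $h_{f,\alpha}/t^{r/2}$ in $A$. The remainder in \eqref{expansion} contributes only to $G_n$. Therefore
$$G_j=\sum_{|\alpha|=j}\gamma_\alpha^{2(n-j)}Y^\alpha .$$
Identify $L^{n-j}\otimes_z\bar k$ with $t^{r(n-j)}A\otimes_A\bar k$ by means of $\varphi$. Then \eqref{sigma} equals $\lambda(G_j)\,t^{r(n-j)}$. The same computation applies to $(\mu',\theta')$ and gives the same element.

\smallskip
\noindent{\bf Step 2.} {\em For some $e\ge0$, the values $\sigma(z)^{p^e}$ are those of a section of $L^{(n-j)p^e}$ on $X$.}

Let $D_\mu$ be the perfection of $\OO(U_\mu)\otimes_R\bar k$, and let $\mathbb W$ denote Witt vectors. The ring $E$ is canonically a $\mathbb W(\bar k)$-algebra. Since $\mathbb W(D_\mu)$ has no $p$-torsion, the ring
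$$E_\mu=E\otimes_{\mathbb W(\bar k)}\mathbb W(D_\mu)$$
is flat over $E$. Hence $E_\mu/\epsilon E_\mu=D_\mu$, and $\epsilon E_\mu$ is a free $D_\mu$-module with basis $\epsilon$.

By smoothness, $B_\mu\to D_\mu$ lifts to an $R$-algebra map $\Theta:B_\mu\to E_\mu$. Write $\Theta(y_i)=\Lambda_i\epsilon$ with $\Lambda_i\in D_\mu$. A $\bar k$-point $z$ of $D_\mu$ induces a map $E_\mu\to E$, and hence a lifting $\theta$ with $\lambda_i=\Lambda_i(z)$. Thus $\sum_{|\alpha|=j}\Lambda^\alpha h_{f,\alpha}^{2(n-j)}$ is a section of $L^{n-j}$ on $\Spec D_\mu$ with values $\sigma(z)$.

The perfection of $X$ is reduced, and its $\bar k$-points are dense in every open subset. By Step 1, these local sections patch to a section on it. Some $p^e$-th power of that section comes from $X$.

\smallskip
\noindent{\bf Step 3.} {\em For each $z\in X(\bar k)$ there are $E$, $f$ and $j$ with $\sigma(z)\ne0$.}

Let $z$ lie in $U_\mu$. Some $h_{f,\alpha}^2$ generates $L$ at $z$. For this $f$ and for $j=|\alpha|$, the right side of \eqref{sigma} is a nonzero polynomial in $\lambda$.

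Let $(B_z,\mathfrak q)$ be the local ring of $B_\mu$ at the image of $z$. There is a flat local extension $(B^*,\mathfrak q^*)$ of $B_z$ with $\mathfrak q^*=\mathfrak qB^*$ and residue field $\bar k$ \cite[$0_{\rm III}$, 10.3.1]{EGA}. The space $\mathfrak q^*/\mathfrak q^{*2}$ is nonzero, and the $y_i$ are linearly independent in it. So there is a nonzero linear form $\ell$ on this space such that our polynomial does not vanish at $\lambda_i=\ell(y_i)$.

Let $E$ be the quotient of $B^*/\mathfrak q^{*2}$ by $\ker\ell$, and choose $\epsilon$ with $\ell(\epsilon)=1$. Then $E$ is a tangent vector, and the natural map $\theta:B_\mu\to E$ gives $\sigma(z)\ne0$.

\smallskip
By Steps 2 and 3, at each closed point of $X$ some section of a positive power of $L$ does not vanish. Since $X$ is Noetherian, $L$ is semiample on $X$.
\end{proof}

\begin{Proposition}\label{semiample}
Some positive power of $L$ is generated by its global sections on $Z$.
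\end{Proposition}

\begin{proof}
Since $Z\to V$ is proper and $V$ is affine, it suffices to prove semiampleness after base change to $\OO_{V,\xi}$, for each $\xi\in V$.

Suppose first that $\OO_{V,\xi}$ contains a field. Its completion $\widehat R$ is a power series ring, and $\Spec \widehat R\to V$ is a regular morphism. So $\widehat Z=Z\times_V\Spec\widehat R$ is normal. Choose $m$ and an ideal $I\subset\widehat R$ such that $\DDiff(\G\widehat R)$ and $\widehat R[IW^m]$ have the same integral closure.

By Propositions \ref{model}(iii) and \ref{diff}, $v_\varphi(I)=v_\varphi(L^m)$ for every arc centered at a closed point of $\widehat Z$. By \ref{arcs}(c), the ideals $I\OO_{\widehat Z}$ and $L^m\OO_{\widehat Z}$ have the same integral closure. The second is invertible and $\widehat Z$ is normal, so the two ideals are equal. Thus $L^m$ is globally generated on $\widehat Z$. By faithful flatness it is globally generated over $\OO_{V,\xi}$.

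For arbitrary $\xi$, apply Theorem \ref{wit} over $\Spec\OO_{V,\xi}$. The hypothesis in characteristic zero holds by the case just treated. The hypothesis on the fibers is Proposition \ref{fiber}.
\end{proof}

\section{Proof of Theorems \ref{canon} and \ref{dual}}\label{S8}

\begin{Paragraph}{\bf Construction of $\wp(\G)$.}
Assume first that $V=\Spec R$ is connected, and let $Z$ and $L$ be as in Proposition \ref{model}. The ring $R'=H^0(Z,\OO_Z)$ is the integral closure of $R$ in the function field of $Z$. The automorphism group $\Gamma$ of the extension of function fields acts on $R'$.

By Proposition \ref{semiample}, some power $L^m$ is generated by elements $b_1,\dots,b_l\in R'$. The morphism $Z\to\Spec R'$ is proper and surjective. So \ref{arcs}(a), \ref{props}(d) and Proposition \ref{model}(iii) give
\begin{equation}\label{onRprime}
\min_iv_\varphi(b_i)=m\,\rho_\G(\varphi)\qquad\text{for every arc $\varphi$ in }\Spec R' .
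\end{equation}

Let $X^N+c_{i1}X^{N-1}+\dots+c_{iN}\in R[X]$ be the characteristic polynomial of $b_i$ over the function field of $V$. Its roots are the conjugates $\gamma(b_i)$, with $\gamma\in\Gamma$. Put
$$\HH=R[c_{ij}W^{jm}:\ 1\le i\le l,\ 1\le j\le N].$$
Conjugate arcs in $\Spec R'$ have the same image in $V$. So \eqref{onRprime} gives $v_\varphi(\gamma(b_i))\ge m\rho_\G(\varphi)$ for all $\gamma$, and therefore $v_\varphi(\HH)\ge\rho_\G(\varphi)$. On the other hand, each $b_iW^m$ is integral over $\HH$, so \eqref{onRprime} also gives $v_\varphi(\HH)\le\rho_\G(\varphi)$.

Define $\wp(\G)=\overline\HH$. By \ref{arcs}(a),
\begin{equation}\label{key}
v_\varphi(\wp(\G))=\rho_\G(\varphi)\qquad\text{for every arc $\varphi$ in } V .
\end{equation}
By \ref{arcs}(c), there is only one integrally closed Rees algebra with this property, namely the one given by
\begin{equation}\label{formula}
\wp(\G)_n=\{g:\ v_\varphi(g)\ge n\,\rho_\G(\varphi)\ \text{ for all arcs }\varphi\}.
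\end{equation}
So for arbitrary $V$ the algebras constructed on connected affine open sets patch. They define an integrally closed Rees algebra $\wp(\G)$ that satisfies \eqref{key}.
\end{Paragraph}

\begin{proof}[Proof of Theorem \ref{dual}]
By Proposition \ref{numerical}, $\FF_V(\K)\subset\FF_V(\G)$ is equivalent to $\rho_\K\le\rho_\G$. By \eqref{key} and \ref{arcs}(c), this is equivalent to $\wp(\G)\subset\wp(\K)$.

We have $\G\subset\wp(\G)$ by \ref{props}(c), so the second condition of the theorem implies the third. Finally, if $\G\subset\wp(\K)$, then $\rho_\G\ge\rho_{\wp(\K)}=\rho_\K$ by Lemma \ref{idem}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{canon}]
By Lemma \ref{idem} and Proposition \ref{numerical}, $\wp(\G)\in\CC_V(\G)$. By Theorem \ref{dual}, it contains every other member of the class.

(i) If $\xi\in\Sing\G=\Sing\wp(\G)$, then each $\wp(\G)_n$ with $n\geq 1$ vanishes at $\xi$. If $\xi\notin\Sing\G$, apply \eqref{key} to an arc centered at $\xi$. It shows that some $W^m$, with $m\geq1$, lies in $\wp(\G)_\xi$. Since this algebra is integrally closed, it contains $W$.

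(ii) We may assume that $V$ is affine and connected. On $Z$, the algebras $\wp(\G)\OO_Z$ and $\OO_Z[LW]$ have the same value on every arc. So they have the same integral closure, and hence the same value on every arc in $Z\times_VV'$. By Proposition \ref{model}(iii) and \ref{arcs}(a),
$$v_\varphi(\wp(\G)\OO_{V'})=\rho_{\G\OO_{V'}}(\varphi)\qquad\text{for every arc $\varphi$ in } V'.$$
The algebra $\wp(\G)\OO_{V'}$ is integrally closed, because integral closure commutes with regular base change \cite[IV, 6.14.4]{EGA}. So it equals $\wp(\G\OO_{V'})$.
\end{proof}

\part{Applications}\label{P2}

\section{Differential saturation and the local-global problem}\label{S9}

\begin{Corollary}\label{equichar}
Let $V$ be an excellent regular scheme whose local rings contain a field. For every $\xi\in V$,
$$\wp(\G)\widehat\OO_{V,\xi}=\overline{\DDiff(\G\widehat\OO_{V,\xi})}.$$
If $\G$ is generated in weights at most $n$, then $\wp(\G)$ is integral over its subalgebra generated in weights at most $n$.
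\end{Corollary}

\begin{proof}
The equality follows from Theorem \ref{canon}(ii), \eqref{key}, Proposition \ref{diff} and \ref{arcs}(c). The last assertion then holds over each $\widehat\OO_{V,\xi}$, and it descends by faithful flatness.
\end{proof}

Thus the right side descends to $V$, even if $V$ itself has few differential operators. If $V$ is smooth over a perfect field, its closed points have perfect residue fields. The last sentence of Proposition \ref{diff} then identifies $\wp(\G)$ with the algebra $\overline{\DDiff(\G)}$ of \cite{BGV}. So Theorems \ref{canon} and \ref{dual} contain \cite[Theorems 3.10 and 3.11]{BGV}.

\begin{Corollary}\label{locglob}
Let $V$ be an excellent regular scheme.
\begin{enumerate}
\item[(i)] If two Rees algebras become weakly equivalent over $\widehat\OO_{V,\xi}$, they are weakly equivalent on a neighborhood of $\xi$. If this holds at every closed point, they are weakly equivalent on $V$.
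\item[(ii)] Let $\{V_i\to V\}$ be an \'etale cover, and let $\G^{(i)}$ be Rees algebras on the $V_i$ whose pull-backs to each $V_i\times_VV_j$ are weakly equivalent. Then there is a Rees algebra on $V$ whose pull-back to each $V_i$ is weakly equivalent to $\G^{(i)}$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In (i), the two canonical representatives agree at $\xi$, by Theorem \ref{canon}(ii) and faithful flatness. Being finitely generated, they agree near $\xi$. In (ii), the algebras $\wp(\G^{(i)})$ agree on the fiber products, by Theorem \ref{canon}(ii). Hence they descend to $V$.
\end{proof}

\section{On the limits of the canonicity principle}\label{S10}

The bound on weights in Corollary \ref{equichar} fails in mixed characteristic. The computation below uses the divided power obstruction that underlies Koblitz's example of a non-liftable Artinian ring (see \cite{Zd}).

\begin{Proposition}\label{weights}
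For every prime $p\ge5$ there are an affine space $V$ over $\mathbb Z$ and an algebra $\G=\OO_V[fW^2]$ such that $\wp(\G)$ is not integral over its subalgebra generated in weights less than $p$.
\end{Proposition}

\begin{proof}
Let $N=p^2$. In $\mathbb Z[x_1,\dots,x_N]$ put
$$g_0=\sum_ix_i^3,\qquad g_i=x_i^p\ \ (1\le i\le N),\qquad Q=\frac1p\Big(g_0^p-\sum_{i\ge1}g_i^3\Big).$$
Let $\mathfrak a=\langle g_0,\dots,g_N\rangle$, so that $pQ\in\mathfrak a^3$. We claim that
\begin{equation}\label{notin}
Q^j\notin\mathfrak a\,\mathbb F_p[x]_{\langle x\rangle}\qquad\text{for }1\le j<p .
\end{equation}
In the torsion-free ring $\mathbb Z[x]/\langle x_1^4,\dots,x_N^4\rangle$ we have $g_0^k=k!\,e_k$, where $e_k$ is the $k$-th elementary symmetric function of the $x_i^3$. We also have $Q=g_0^p/p$ there. So
$$g_0^{p-1}Q^j=\frac{(pj+p-1)!}{p^j}\,e_{pj+p-1},$$
which is nonzero modulo $p$ when $j<p$. But $g_0^{p-1}\mathfrak a$ is zero modulo $p$ in this ring, whose reduction is local. This proves \eqref{notin}.

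Let $V=\Spec\mathbb Z[x,z_0,\dots,z_N]$, and consider the ideals $I=\langle z_0,\dots,z_N\rangle$ and $J=\langle z_0-g_0,\dots,z_N-g_N\rangle$. Then
$$pQ\in(I+J)^3\subset I^2+J^2 .$$
Choose $f\in I^2$ with $f\equiv pQ\bmod J^2$, and put $\G=\OO_V[fW^2]$. The zero set of $I$ lies in $\Sing\G$. So $\wp(\G)_j\subset I$ for all $j\ge1$, by Theorem \ref{canon}(i).

Let $X\simeq\Spec\mathbb F_p[x]$ be the subscheme defined by $J+\langle p\rangle$, and let $\varphi$ be an arc in $X$. In a presentation of $\varphi$ over $V$ we have $J\subset P$ and $p\in P\setminus\n^2$. Hence $v_{\varphi,r}(p)=r$, and $v_{\varphi,r}(f)\ge2r$ if and only if $v_{\varphi,r}(Q)\ge r$. By \eqref{sandwich},
$$\rho_\G(\varphi)=v_\varphi(Q).$$

Now let $g\in\wp(\G)_j$, with $1\le j<p$. Applying \eqref{formula} to the prime divisors of $X$, we see that $g|_X=Q^jg'$ for some $g'\in\mathbb F_p[x]$. Since $g\in I$, we also have $g|_X\in\mathfrak a\,\mathbb F_p[x]$. By \eqref{notin}, $g'$ vanishes at the origin.

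So for the arc $\varphi$ given by the order at the origin of $X$,
$$v_\varphi(\wp(\G)_j)>j\,v_\varphi(Q)=j\,v_\varphi(\wp(\G))\qquad\text{for }1\le j<p .$$
The proposition follows.
\end{proof}

Consequently, over $\mathbb Z$ no saturation by operators that lower weights, linear or not, produces the canonical representative up to integral closure. The weights required cannot be bounded in terms of those of $\G$ alone. Our proof, which goes through Theorem \ref{wit}, gives no upper bound for them in mixed characteristic.

\begin{Example}\label{nonexc}{\bf Excellence cannot be omitted.}
We use F. K. Schmidt's discrete valuation ring. Let $u\in t\mathbb F_p[[t]]$ be transcendental over $\mathbb F_p(t)$, and let $A=\mathbb F_p(t,u^p)\cap\mathbb F_p[[t]]$. On the regular scheme $V=\Spec A[z]$ take $f=z^p-u^p$ and $\G=\OO_V[fW^p]$. The polynomial $f$ is irreducible, and $\Sing\G$ consists of the closed point $\xi=\langle t,z\rangle$.

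Choose $u_i\in\mathbb F_p[t]$ with $u\equiv u_i\bmod t^{i+1}$, and put $z_i=(z-u_i)/t^i$. Blowing up successively the points $\langle t,z_i\rangle$ gives $\G$-local sequences of any length. Indeed, the $i$-th transform of $f$ is $z_i^p-((u-u_i)/t^i)^p$, which has order $p$ at that point.

Suppose that $\K$ is weakly equivalent to $\G$, and let $gW^n\in\K$ with $n\ge1$. Then $g/t^{in}$ has order at least $n$ at $\langle t,z_i\rangle$. So $g(u)\in t^{(i+1)n}\mathbb F_p[[t]]$ for all $i$. Hence $g(u)=0$, and $f$ divides $g$.

On $U=V\setminus\{\xi\}$ the algebra $\G$ has empty singular locus, so the largest element of its class is $\OO_U[W]$. But $\K|_U\ne\OO_U[W]$, since $U$ contains the generic point of $f=0$. Thus Theorem \ref{canon}(i) fails for every representative of the class of $\G$, and (ii) fails already for an open immersion.
\end{Example}

\begin{thebibliography}{99}

\bibitem{Ab} C. Abad, {\em $p$-bases and differential operators on varieties defined over a non-perfect field}, J. Algebra 523 (2019); arXiv:1801.08458.

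\bibitem{AbT} C. Abad, Ph.D. thesis, Universidad Aut\'onoma de Madrid, 2017.

\bibitem{BEP} A. Bravo, S. Encinas, B. Pascual-Escudero, {\em Nash multiplicity sequences and Hironaka's order function}, arXiv:1802.02566.

\bibitem{BGV} A. Bravo, M. L. Garc\'ia-Escamilla, O. E. Villamayor U., {\em On Rees algebras and invariants for singularities over perfect fields}, Indiana Univ. Math. J. 61 (2012); arXiv:1107.1797.

\bibitem{CPS} V. Cossart, O. Piltant, B. Schober, {\em Principalization of ideals using desingularization}, arXiv:2611.36073.

\bibitem{DGJ} A. De Stefani, E. Grifo, J. Jeffries, {\em A Zariski--Nagata theorem for smooth $\mathbb Z$-algebras}, J. Reine Angew. Math. 761 (2020).

\bibitem{EGA} A. Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique} III$_1$ and IV$_2$, Publ. Math. IH\'ES 11 (1961) and 24 (1965).

\bibitem{Hir03} H. Hironaka, {\em Theory of infinitely near singular points}, J. Korean Math. Soc. 40 (2003), 901--920.

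\bibitem{Hir05} H. Hironaka, {\em Three key theorems on infinitely near singularities}, S\'emin. Congr. 10, Soc. Math. France, 2005, 87--126.

\bibitem{HS} C. Huneke, I. Swanson, {\em Integral closure of ideals, rings, and modules}, London Math. Soc. Lecture Note Ser. 336, Cambridge University Press, 2006.

\bibitem{ILO} L. Illusie, Y. Laszlo, F. Orgogozo (eds.), {\em Travaux de Gabber sur l'uniformisation locale et la cohomologie \'etale des sch\'emas quasi-excellents}, Ast\'erisque 363--364 (2014).

\bibitem{Mat} H. Matsumura, {\em Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Sa} T. Saito, {\em Frobenius--Witt differentials and regularity}, Algebra Number Theory 16 (2022).

\bibitem{Sch} B. Schober, {\em Idealistic exponents: tangent cone, ridge, characteristic polyhedra}, arXiv:1410.6541.

\bibitem{Wi} J. Witaszek, {\em Relative semiampleness in mixed characteristic}, Duke Math. J. 173 (2024); numbering as in arXiv:2106.06088.

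\bibitem{Zd} M. Zdanowicz, {\em Liftability of singularities and their Frobenius morphism modulo $p^2$}, Int. Math. Res. Not. (2018).

\end{thebibliography}

\end{document}
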